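\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lang}{\operatorname{Lang}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\ab}{\vert\,\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\medskip}
\begin{document}

\title{$L$-functions of pairs for classical groups:\\
a short proof of M{\oe}glin's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M{\oe}glin compared the $L$-function of a pair $(\rho,\pi)$ defined by the
local Langlands parameters of $\pi$ with the one defined by the transfer of
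$\pi$ to a linear group. She proved that the first has fewer poles, and that
it detects the poles of Eisenstein series whose residue is a Langlands
subquotient at every place. Her proofs rest on her explicit construction of
Arthur packets and on a long study of their intertwining operators.

We reprove both theorems without that machinery. The comparison follows from
one endoscopic character identity and a count in Jacquet modules. The theorem
on Eisenstein series reduces to a fact about linear groups, valid over every
local field, and no longer needs a hypothesis at the archimedean places.
\end{abstract}

\tableofcontents

\section{Notation}\label{notation}

Let $k$ be a number field and $G$ a symplectic or special orthogonal group
over $k$. As in \cite{Mo}, Arthur's endoscopic classification for $G$ is taken
as given; the reference for quasi-split $G$ is \cite{Ar}. Fix an irreducible
square-integrable automorphic representation $\pi$ of $G$ and a unitary
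cuspidal representation $\rho$ of $\GL(d)$. The transfer of $\pi$ is a product
$\pi^{\GL}=\times\Speh(\rho',b')$, with each $\rho'$ cuspidal and self-dual.
Put $r_G=\Sym^2$ if $G$ is odd orthogonal and $r_G=\wedge^2$ otherwise.

Let $v$ be a place. The symbols $\times$ and $\rtimes$ denote normalized
induction. For archimedean $v$, representations are of Casselman--Wallach type,
subrepresentations are closed and tensor products are completed. An
essentially square-integrable representation $\delta$ of a linear group has an
exponent $e(\delta)\in\mathbb R$, for which $\delta\ab^{-e(\delta)}$ is unitary.
Since $\rho_v$ is generic and unitary, it is a product of such representations
with exponents in $(-\frac12,\frac12)$, and $\rho_v\times\rho_v$ is irreducible.
Similarly,
\[
\pi_v^{\GL}=\times_i\Speh(\eps_i,b_i),\qquad |e(\eps_i)|<\tfrac12 ,
\]
where $\Speh(\eps,b)$ is the irreducible subrepresentation of
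$\eps\ab^{-(b-1)/2}\times\dots\times\eps\ab^{(b-1)/2}$. We write $\pi_v$ as the
Langlands quotient of
\[
\delta_1\times\dots\times\delta_l\rtimes\pi_{\temp},\qquad
e(\delta_1)\ge\dots\ge e(\delta_l)>0 .
\]
Its parameter is the sum of those of the $\delta_i$, the $\delta_i^\vee$ and
$\pi_{\temp}$.

Local factors are defined through parameters. The $L$-factors have no zeros,
and
\begin{equation}\label{pos}
L(\delta\times\delta',s)\ \text{has no pole when}\
\Real s+e(\delta)+e(\delta')>0 .
\end{equation}
Global $L$-functions are products over all places. Put
\[
R(s)=\frac{L(\rho\times\pi,s)}{L(\rho\times\pi,s+1)},\quad
R^{\GL}(s)=\frac{L(\rho\times\pi^{\GL},s)}{L(\rho\times\pi^{\GL},s+1)},\quad
Q(s)=\frac{L(\rho\times\pi,s)}{L(\rho\times\pi^{\GL},s)},
\]
with local factors $R_v$, $R_v^{\GL}$, $Q_v$. Almost all $Q_v$ equal $1$, so
these functions are meromorphic. The product defining $R_v^{\GL}$ telescopes:
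\begin{equation}\label{tele}
R_v^{\GL}(s)=\prod_i
\frac{L(\rho_v\times\eps_i,\,s-(b_i-1)/2)}{L(\rho_v\times\eps_i,\,s+(b_i+1)/2)} .
\end{equation}
By (\ref{pos}), the denominators have no pole for $\Real s\ge\frac12$.

If a meromorphic function or operator has an expansion $(s-s_0)^nA+\cdots$
with $A\ne0$, then $n$ is its order at $s_0$ and $A$ its leading coefficient.

An infinitesimal character is viewed as a multiset of numbers, through the
standard representation of the dual group. Those of $\pi_v$ and $\pi_v^{\GL}$
coincide. Following \cite{Mo}, it is \emph{integral} if its entries lie all in
$\mathbb Z$ or all in $\frac12+\mathbb Z$. The global hypothesis of \cite{Mo} is:
\begin{itemize}
\item[(H)] There is a real $s_1>0$ such that, at each archimedean place,
$\pi_v$ is cohomological and $\rho_v\ab^{s_1}\rtimes\pi_v$ has regular integral
infinitesimal character.
\end{itemize}
Regularity implies that the infinitesimal characters of $\rho_v\ab^{s_1}$ and
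$\pi_v$ have no common entry. One complement uses a further hypothesis:
\begin{itemize}
\item[(AJ)] At each real place, $\pi_v^{\GL}$ is the parameter of an
Adams--Johnson packet containing $\pi_v$.
\end{itemize}

\section{Introduction}

The functions $L(\rho\times\pi,s)$ and $L(\rho\times\pi^{\GL},s)$ differ in
finitely many Euler factors, and M{\oe}glin \cite{Mo} determined the effect of
this on their poles. Under (H) she proved, for real $s_0\ge s_1$, that
\[
\ord_{s_0}R\ge\ord_{s_0}R^{\GL},\qquad
\ord_{s_0}L(\rho\times\pi,s)\ge\ord_{s_0}L(\rho\times\pi^{\GL},s).
\]
For cuspidal $\pi$ she then obtained the following criterion, with a variant at
$s_0=\frac12$.

\medskip\noindent
{\sl The function $R$ has a pole at $s_0$ exactly when the Eisenstein series
$E(\rho\times\pi,s)$ has a pole there whose residue is, at every place, the
Langlands subquotient of $\rho_v\ab^{s_0}\rtimes\pi_v$.}

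\medskip
These are Theorems \ref{compare} and \ref{eis} below. In \cite{Mo} they are
deduced from two difficult results on the intertwining operator normalized by
$R_v^{\GL}$: it is holomorphic \cite{Mo1}, and its image is zero or irreducible
\cite{Mo2}. Both depend on the construction of the members of a local Arthur
packet. We use neither.

For the comparison at a finite place, we attach an integer weight to each
sequence of supercuspidal representations. The order of a pole of $R_v$ is the
weight of a sequence that begins a Jacquet module of $\pi_v$. Endoscopy carries
this sequence over to the Speh factors of $\pi_v^{\GL}$. Each of them
contributes at most $1$ to the weight, and can do so only when it contributes a
pole to $R_v^{\GL}$.

For the Eisenstein series, we show that the leading coefficient of the local
intertwining operator has irreducible image for \emph{every} irreducible
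$\pi_v$. The reason is that all the singularity of this operator comes from a
linear group, where one only needs the irreducibility of $\rho_v\times\rho_v$.
The argument is the same at all places, so the criterion holds without (H).

\medskip
The local inequality has also been obtained by Hazeltine, Liu and Lo, from
their theory of intersections of packets (\cite[Theorem 11.15]{HLL1},
\cite[Theorem 7.10]{HLL2}). It is closely related to the closure ordering
proved in \cite{HLLZ}. Bounding the Jacquet modules of a packet by endoscopic
transfer is a method of M{\oe}glin; see the accounts in \cite{Xu1,Xu2}. Our
weight was suggested by the linear forms on submodules used by Baumann and
Kamnitzer \cite{BK}.

The irreducibility argument of \S\ref{linear} is due to Kang, Kashiwara, Kim
and Oh \cite{KKKO}, and was adapted to $p$-adic groups by Lapid and
M{\'\i}nguez \cite{LM}. We give it in full because we also need it at the
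archimedean places, where we know of no reference (compare \cite{GW}). Related
$p$-adic results on socles and pole orders are in \cite{At,Dr}. From \cite{Mo}
we keep the description of the archimedean parameters, the factorization
through the long intertwining operator in Proposition \ref{gl}(ii), and the
global count of orders.

\medskip
Under (AJ), \cite{Mo} also states a functional equation and extends both
inequalities to all complex $s_0$. We prove the functional equation and the
extension of the second inequality. The extension of the first is false as
stated (Remark \ref{false}); we prove it for $\Real s_0\ge\frac12$, which is the
range that the argument of \cite{Mo} supports. The $\gamma$-factors of
\S\ref{gamma} serve only for this complement.

\section{The $\gamma$-factors}\label{gamma}

\subsection{Finite places}

The parameters of $\pi_v$ and $\pi_v^{\GL}$ define representations of a linear
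group with the same cuspidal support \cite[\S4]{Mo3}. A $\gamma$-factor of pairs
depends only on the cuspidal supports, so
\begin{equation}\label{gam}
\gamma(\rho_v\times\pi_v,s)=\gamma(\rho_v\times\pi_v^{\GL},s).
\end{equation}

\subsection{Archimedean places}\label{gammaarch}

We recall the Langlands parameters of unitary cohomological representations
(\cite[Theorem 6.16]{VZ}, \cite[\S3]{AJ}). Let $D$ be the parameter of the
discrete series of weight $2$ of $\mathrm{PGL}(2,\mathbb R)$. Suppose that
$\pi_v$ lies in the Adams--Johnson packet of $\times_i\Speh(\eta_i,m_i)$. This
has the infinitesimal character of $\pi_v$, and the $\eta_i$ are unitary; we
identify them with their parameters. Then there are integers $0\le c_i\le m_i$,
with $c_i\equiv m_i\pmod 2$, such that $\pi_v$ has parameter
\begin{equation}\label{vz}
\bigoplus_i\ \eta_i\otimes\Bigl(\Sym^{c_i-1}D\ \oplus
\bigoplus_{(c_i+1)/2\le|j|\le(m_i-1)/2}\ab^{j}\Bigr).
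\end{equation}
Here $j\in(m_i-1)/2+\mathbb Z$ and $\Sym^{-1}D=0$. At a complex place
$c_i\le1$, so $D$ does not appear.

Under (H) and (AJ) we may take $(\eta_i,m_i)=(\eps_i,b_i)$. At a real place
this is the hypothesis. At a complex place, an Arthur packet with regular
integral infinitesimal character consists of the single representation whose
parameter is that of $\pi_v^{\GL}$ \cite{MR}.

Then (\ref{gam}) holds at $v$. Only the real case needs proof. Put
$D'=\ab^{1/2}\oplus\ab^{-1/2}$. The discrete series with parameter $D$ is a
constituent of $\ab^{1/2}\times\ab^{-1/2}$, so
$\gamma(\xi\otimes D,s)=\gamma(\xi\otimes D',s)$ for every parameter $\xi$
\cite{Sh}. Both $D$ and $D'$ have trivial determinant. Hence
$\Sym^nD-\Sym^nD'$ is a multiple of $D-D'$ in the representation ring, and we
may replace $D$ by $D'$ in (\ref{vz}) without changing the $\gamma$-factor. The
result is the parameter of $\pi_v^{\GL}$.

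\subsection{The functional equation}

Assume (H) and (AJ). By (\ref{gam}), the functional equation of
$L(\rho\times\pi^{\GL},s)$ gives
\begin{equation}\label{fe}
L(\rho\times\pi,s)=\epsilon(\rho\times\pi,s)\,L(\rho^\vee\times\pi,1-s).
\end{equation}
Let $Q^\vee$ be the function $Q$ formed with $\rho^\vee$. Dividing the two
functional equations shows that
\begin{equation}\label{feq}
\ord_{s_0}Q=\ord_{1-s_0}Q^\vee\qquad(s_0\in\mathbb C).
\end{equation}

\section{Poles of $L$-factors and $L$-functions}

\subsection{Finite places}

Let $v$ be finite and let $\kappa$ be an irreducible supercuspidal
representation of $\GL(n,k_v)$. Let $\Pi$ be a representation of finite length
of a linear or classical group. Take its semisimplified Jacquet module for the
maximal parabolic subgroup with first block $\GL(n)$, and write
$\kappa\otimes\Jac_\kappa\Pi$ for the part whose first factor is $\kappa$. For
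even orthogonal groups we work modulo the outer automorphism, and sum over the
classes of isotropic subspaces of dimension $n$. Call a sequence
$(\kappa_1,\dots,\kappa_r)$ \emph{initial} for $\Pi$ if
$\Jac_{\kappa_r}\cdots\Jac_{\kappa_1}\Pi\ne0$.

We need two general facts about endoscopy. Write
$\pi_v^{\GL}=\Pi_+\times\Pi_-$, where $\Pi_+$ collects the Speh factors with
$b_i$ odd and $\Pi_-$ those with $b_i$ even.

\begin{itemize}
\item[(E)] There are an endoscopic group $H_+\times H_-$ of $G(k_v)$ and stable
virtual characters $\Theta_\pm$ of $H_\pm$, whose twisted transfers are the
twisted characters of $\Pi_\pm$, such that $\Theta_+\otimes\Theta_-$ transfers
to a nonzero multiple of the sum of the members of the packet. This sum has
$\pi_v$ as a constituent.
\end{itemize}
This is the defining identity \cite[Theorem 2.2.1]{Ar} for the element
$s_\psi$, the image of $-1$ in Arthur's $\mathrm{SL}(2,\mathbb C)$. For this
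element the coefficients $\langle s_\psi s_\psi,\cdot\rangle$ all equal $1$. No
quadratic twist occurs, because $\Pi_-$ has trivial central character. The
identity extends to nonzero exponents $e(\eps_i)$ by parabolic induction.

\begin{itemize}
\item[(J)] Jacquet modules preserve stability and commute with transfer
(\cite[Theorem 5.6]{Hi}, \cite[\S6 and Appendix C]{Xu1}). Precisely, for any
stable $\Theta_\pm$, applying $\Jac_\kappa$ to the transfer of
$\Theta_+\otimes\Theta_-$ gives a linear combination of the transfers of
$\Jac_\kappa\Theta_+\otimes\Theta_-$ and $\Theta_+\otimes\Jac_\kappa\Theta_-$.
Up to a nonzero constant, the twisted transfer of $\Jac_\kappa\Theta_\pm$ is
obtained from that of $\Theta_\pm$ by taking the part
$\kappa\otimes(\,\cdot\,)\otimes\kappa^\vee$ of the Jacquet module.
\end{itemize}
Recall also that twisted transfer is injective on stable virtual characters
\cite[Corollary 2.1.2]{Ar}.

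\begin{lem}\label{split}
An initial sequence for $\pi_v$ can be split into subsequences, one for each
factor $\Speh(\eps_i,b_i)$, each initial for its factor.
\end{lem}

The sum in (E) has no cancellation, so the sequence is initial for it. By the
first part of (J), the sequence splits into two subsequences whose Jacquet
functors do not kill $\Theta_+$ and $\Theta_-$ respectively. By the second part
and injectivity, these are initial for $\Pi_+$ and $\Pi_-$. The geometric lemma
splits each of them among the factors of the product.\fin

\begin{prop}\label{finite}
If $v$ is finite, then $R_v/R_v^{\GL}$ is holomorphic for $\Real s\ge\frac12$.
\end{prop}

Fix $s_0$ in this half-plane. Both functions are products over the essentially
square-integrable factors $\delta$ of $\rho_v\ab^{s_0}$, and each $\delta$ has
$e(\delta)>0$. Fix $\delta$. Let $A$ and $B$ be the negatives of the orders at
$s=0$ of
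\[
\frac{L(\delta\times\pi_v,s)}{L(\delta\times\pi_v,s+1)}
\quad\text{and}\quad
\frac{L(\delta\times\pi_v^{\GL},s)}{L(\delta\times\pi_v^{\GL},s+1)} .
\]
We must show that $A\le B$.

For a unitary supercuspidal $\kappa$, let $\Delta[x,y]$ be the irreducible
subrepresentation of
$\kappa\ab^y\times\kappa\ab^{y-1}\times\dots\times\kappa\ab^x$. Choose $\kappa$
so that $\delta^\vee=\Delta[p,q]$; then $p+q<0$. All segments below have their
ends in $p+\mathbb Z$. By \cite[\S8]{JPSS}, for essentially square-integrable
$\delta'$ the factor $L(\delta\times\delta',s)$ has a pole at $0$ exactly when
\begin{equation}\label{polar}
\delta'=\Delta[x,y]\quad\text{with}\quad x\le p\le y\le q,
\end{equation}
and the pole is simple. This forces $e(\delta')<0$. So, by telescoping as in
(\ref{tele}), $B$ is the number of Speh factors whose lowest term
$\eps_i\ab^{-(b_i-1)/2}$ satisfies (\ref{polar}). For the same reason only the
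$\delta_i^\vee$ contribute to $A$. Counting those of the form $\Delta[x,y]$, we
get
\begin{align*}
A&=\#\{x\le p\le y\le q\}-\#\{x\le p-1\le y\le q-1\}\\
 &=\#\{x\le p,\ y=q\}+\#\{x=p,\ y<q\}-\#\{y=p-1\}.
\end{align*}

Given a sequence of supercuspidal representations, let $n_t$ be the number of
its terms isomorphic to $\kappa\ab^t$. Define its \emph{weight} to be
\[
n_p-n_{p-1}-n_{q+1}.
\]
The weight is additive under splitting. By Lemma \ref{split}, the inequality
$A\le B$ follows from the next two claims.

\medskip\noindent
\emph{Some initial sequence for $\pi_v$ has weight $A$.}
Embed $\pi_v$ in $\delta_1^\vee\times\dots\times\delta_l^\vee\rtimes\pi_{\temp}$,
where the exponents increase. If $\Delta[x,y]$ stands before $\Delta[x',y']$
and $y>y'$, then $x<x'$. The two segments are then nested, so the factors
commute. Factors on different cuspidal lines commute too. We may therefore put
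first the $\Delta[x,y]$ with $y<q$, and next those with $y=q$.

The product $\sigma_2$ of the factors with $y=q$ is irreducible. By Frobenius
reciprocity, a Jacquet module of $\pi_v$ has a constituent
$\sigma_1\otimes\sigma_2\otimes\cdots$, where $\sigma_1$ is a constituent of the
product of the factors with $y<q$. For $x<p$, the Jacquet module of
$\Delta[x,q]$ contains $\Delta[p,q]\otimes\Delta[x,p-1]$. Hence there is an
initial sequence made of the whole of each segment with $y<q$ and the part
$[\max(x,p),q]$ of each segment with $y=q$.

In this sequence $n_{q+1}=0$. A segment with $y<q$ contributes $1$ to the
weight if $x=p$, contributes $-1$ if $y=p-1$, and contributes $0$ otherwise. A
segment with $y=q$ contributes $1$ if $x\le p$, and $0$ otherwise. The total
is $A$.

\medskip\noindent
\emph{An initial sequence for $\Speh(\eps,b)$ has weight at most $1$, and at
most $0$ unless the lowest term satisfies (\ref{polar}).}
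We may assume that the lowest term is some $\Delta[x,y]$, since otherwise the
weight is $0$. By the formula for the Jacquet modules of a Speh representation
\cite{KL}, the terms of the sequence make up segments $[z_j,y+j]$ for
$0\le j<b$, possibly empty, with
\[
x\le z_0<z_1<\dots<z_{b-1},\qquad z_j\le y+j+1 .
\]
Thus $n_t-n_{t-1}=\#\{j:z_j=t\}-\#\{j:y+j=t-1\}$. This is $0$ or $1$ for
$t\le y$, and at most $0$ for $t>y$. So the weight is at most $1$. If
(\ref{polar}) fails, there are three cases. If $p<x$, then $n_p=0$. If $y<p$,
then $n_p\le n_{p-1}$. If $q<y$, then $n_p\le n_{q+1}$. In each case the weight
is at most $0$.\fin

\subsection{Archimedean places}

\begin{prop}\label{arch}
Assume {\rm(H)} and let $v$ be archimedean.

{\rm(i)} We have $s_1\ge\frac12$, and $R_v/R_v^{\GL}$ is holomorphic at every
real $s\ge s_1$.

{\rm(ii)} Under {\rm(AJ)} it is holomorphic for $\Real s\ge\frac12$, for any
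unitary cuspidal $\rho$.
\end{prop}

Restrict parameters to $\mathbb C^\times$. They become sums of characters
$z^a\bar z^{a'}$ with $a-a'\in\mathbb Z$, and the $a$ form the infinitesimal
character (its first component, if $v$ is complex). Let $z^a\bar z^{a'}$ occur
in $\rho_v$. By integrality $a$ is real, and by unitarity $z^{-a'}\bar z^{-a}$
occurs too. So $a+s_1\equiv-a'+s_1\pmod{\mathbb Z}$. Since $|a+a'|<1$, we get
$a'=-a$ and $2a\in\mathbb Z$. Hence $s_1\in\frac12\mathbb Z$, and
$s_1\ge\frac12$.

By (\ref{tele}), $R_v^{\GL}$ has no zero for $\Real s\ge\frac12$. So for (i) it
suffices to show that $L(\rho_v\times\pi_v,s)$ has no pole at a real
$s\ge s_1$. By (\ref{pos}), such a pole would come from a summand
$\eta_i\ab^{-j}$ of (\ref{vz}) with $j>0$. It would remain a pole after
restriction to $\mathbb C^\times$, since for real $v$ the factor of the
restriction of $\xi$ is $L(\xi,s)L(\xi\otimes\mathrm{sgn},s)$. So there would
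be characters $z^a\bar z^{-a}$ in $\rho_v$ and $z^{-t}\bar z^{t}$ in $\eta_i$
for which $\Gamma(s-j+|a-t|)$ has a pole. Then $s_1+|a-t|\le j$, so
\[
t-j\le a+s_1\le t+j .
\]
All of $t-j,t-j+1,\dots,t+j$ are entries of the infinitesimal character of
$\pi_v$. By integrality $a+s_1$ is one of them, which contradicts regularity.

For (ii), take $(\eta_i,m_i)=(\eps_i,b_i)$ in (\ref{vz}). The summands with
negative exponent telescope, and (\ref{pos}) applies to the others. Comparing
with (\ref{tele}), we find that $R_v/R_v^{\GL}$ equals
$\prod_iL(\rho_v\times\eps_i,s-(c_i-1)/2)^{-1}$ times a function without zeros
or poles for $\Real s\ge\frac12$.\fin

\subsection{Poles of the $L$-functions}

\begin{thm}\label{compare}
Assume {\rm(H)}.

{\rm(i)} For every real $s_0\ge s_1$,
\[
\ord_{s_0}R\ge\ord_{s_0}R^{\GL}\quad\text{and}\quad
\ord_{s_0}L(\rho\times\pi,s)\ge\ord_{s_0}L(\rho\times\pi^{\GL},s).
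\]

{\rm(ii)} Assume also {\rm(AJ)}. Then the functional equation {\rm(\ref{fe})}
holds. The first inequality holds for $\Real s_0\ge\frac12$, and the second
for all $s_0\in\mathbb C$.
\end{thm}

The quotient $R/R^{\GL}=Q(s)/Q(s+1)$ is a finite product of local factors. So
Propositions \ref{finite} and \ref{arch} give the first inequality in both
cases. For large $n$, the function $Q(s+n)$ is holomorphic at $s_0$ by
(\ref{pos}), and
\[
Q(s)=Q(s+n)\prod_{i=0}^{n-1}(R/R^{\GL})(s+i).
\]
This gives the second inequality in the same ranges. In case (ii) the argument
also applies to $Q^\vee$, so $Q$ is entire by (\ref{feq}).\fin

\begin{rmq}\label{false}\rm
In (ii), the first inequality does not extend to all of $\mathbb C$. By
(\ref{feq}), the order of $Q(s)/Q(s+1)$ at $s_0$ is the negative of the order of
$Q^\vee(s)/Q^\vee(s+1)$ at $-s_0$. So the opposite inequality holds for
$\Real s_0\le-\frac12$, and it can be strict. Take $k=\mathbb Q$ and
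$G=B^\times/\mathbb G_m$, where $B$ is the quaternion algebra of discriminant
$6$. Let $\pi$ and $\rho=1_{\GL(1)}$ be trivial. Then (H) holds with
$s_1=\frac32$, and (AJ) holds. Here
\[
Q(s)=(1-2^{1/2-s})(1-3^{1/2-s}),
\]
so $R/R^{\GL}$ has a double pole at $-\frac12$. We make no claim about the first
inequality in the strip $|\Real s_0|<\frac12$.
\end{rmq}

\section{Application to Eisenstein series}

From now on $v$ is any place, $s_0\ge\frac12$ is real, and
$\rho_s=\rho_v\ab^s$. We use the basic properties of standard intertwining
operators: meromorphic continuation, functoriality in the inducing
representation, and the product formula (\cite[\S IV]{Wp}, \cite[Chapter 10]{Wa}).

\subsection{Intertwining operators for linear groups}\label{linear}

\begin{lem}\label{mixed}
Let $\alpha,\tau,\beta$ be irreducible representations of $\GL(a)$, $\GL(b)$,
$\GL(c)$ over $k_v$. Let $X\subset\alpha\times\tau$ and
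$0\ne Y\subset\tau\times\beta$ be subrepresentations. If
$\alpha\times Y\subset X\times\beta$ inside $\alpha\times\tau\times\beta$, then
$X=\alpha\times\tau$.
\end{lem}

Let $U_{a,b}$ be the lower unipotent radical of type $(a,b)$. For
$\phi\in C_c^\infty(U_{a,b})$, $w\in\alpha$ and $u\in\tau$, let
$f_{\phi,w,u}\in\alpha\times\tau$ be supported in the open cell and equal to
$\phi\cdot w\otimes u$ on $U_{a,b}$. Let $\tau_0$ be the space of $u$ such that
$f_{\phi,w,u}\in X$ for all $\phi$ and $w$. It is closed and stable under
$\GL(b)$.

We show that $\tau_0\ne0$. Choose $y\in Y$ and a continuous linear form
$\lambda$ on $\beta$ with $u=(1\otimes\lambda)y(1)\ne0$. Given $\phi$ and $w$,
extend $\phi$ to $\Phi\in C_c^\infty(U_{a,b+c})$. Let $f\in\alpha\times Y$ be
supported in the open cell and equal to $\Phi\cdot w\otimes y$ on $U_{a,b+c}$.
By hypothesis $f\in X\times\beta$. So restricting $f$ to $\GL(a+b)$, removing
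the modulus character and applying $\lambda$ gives an element of $X$. The open
cell of type $(a,b+c)$ meets $\GL(a+b)$ in the open cell of type $(a,b)$, so
this element is $f_{\phi,w,u}$. Thus $u\in\tau_0$.

Therefore $\tau_0=\tau$. Being closed, $X$ contains every section with compact
support in the open cell. The translates of these sections span
$\alpha\times\tau$, by a partition of unity on the compact flag variety.\fin

Let $\tau$ be the Langlands quotient of $S=\delta_1\times\dots\times\delta_l$.
Let $J(s):\rho_s\times\tau\to\tau\times\rho_s$ be the standard operator, and put
\[
N(s)=\frac{L(\rho_v\times\tau^\vee,s+1)}{L(\rho_v\times\tau^\vee,s)}\,J(s).
\]
Let $\Sigma(s)$ be the product of the $\delta_i$ and of the essentially
square-integrable factors of $\rho_s$, ordered so that the exponents decrease
at $s=s_0$. Let $\sigma_0$ be the Langlands quotient of $\Sigma(s_0)$.

\begin{prop}\label{gl}
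{\rm(i)} The leading coefficient $N_0$ of $N$ at $s_0$ has irreducible image
$\sigma$.

{\rm(ii)} We have $\ord_{s_0}N\le0$, with equality if and only if
$\sigma\simeq\sigma_0$.
\end{prop}

(i) Put $\alpha=\rho_{s_0}$, and let $Y$ be an irreducible subrepresentation of
$\tau\times\alpha$. The standard operator
$\rho_s\times(\tau\times\alpha)\to(\tau\times\alpha)\times\rho_s$ sends
$\rho_s\times Y$ into $Y\times\rho_s$, by functoriality. It is the composite of
$J(s)\times1$ with the operator that exchanges $\rho_s$ and $\alpha$. The
leading coefficient of this exchange is a nonzero scalar, because
$\alpha\times\alpha$ is irreducible. So $N_0\times1$ sends $\alpha\times Y$ into
$Y\times\alpha$, that is,
\[
\alpha\times Y\subset N_0^{-1}(Y)\times\alpha .
\]
By Lemma \ref{mixed}, the image of $N_0$ lies in $Y$, and so equals $Y$.

(ii) We use the Langlands--Shahidi normalized operators between rearrangements
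of $\Sigma(s)$ \cite[\S\S I.1--I.2]{MW1}. They compose as the permutations do.
Let $\overline\Sigma(s)$ and $\overline S$ be the products in reverse order. The
operators from $\Sigma(s)$ to a rearrangement, and from a rearrangement to
$\overline\Sigma(s)$, are holomorphic at $s_0$. The long operator
$\Sigma(s_0)\to\overline\Sigma(s_0)$ has image $\sigma_0$. Up to an
$\epsilon$-factor, the long operator is the composite
\begin{equation}\label{long}
\Sigma(s)\to\rho_s\times S\twoheadrightarrow\rho_s\times\tau
\xrightarrow{N(s)}\tau\times\rho_s\hookrightarrow\overline S\times\rho_s
\to\overline\Sigma(s).
\end{equation}
Every arrow other than $N(s)$ is holomorphic at $s_0$. Hence $\ord_{s_0}N\le0$,
with equality exactly when the composite at $s_0$, formed with $N_0$ in the
middle, is nonzero. In that case $\sigma_0$ is a subquotient of $\sigma$, so
$\sigma\simeq\sigma_0$.

Conversely, let $\sigma\simeq\sigma_0$. Since $\sigma_0$ occurs once in
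$\Sigma(s_0)$, it occurs exactly once in each term of (\ref{long}). It occurs in
the image of the three middle arrows. It also occurs in the image of the two
outer arrows, because each is a factor of a holomorphic factorization of the
long operator. By multiplicity one it occurs in none of the kernels, so the
composite is nonzero.\fin

\subsection{Intertwining operators for classical groups}

Let $M_v(s)$ be the standard operator from $\rho_s\rtimes\pi_v$ to the
representation induced from the opposite parabolic subgroup. Put
\[
r_v(s)=R_v(s)\,\frac{L(\rho_v,r_G,2s)}{L(\rho_v,r_G,2s+1)},\qquad
N_v(s)=r_v(s)^{-1}M_v(s).
\]
Let $\Lang_v$ be the Langlands quotient of $\Sigma(s_0)\rtimes\pi_{\temp}$. This
is the Langlands subquotient of $\rho_{s_0}\rtimes\pi_v$ defined in \cite{Mo}.

\begin{prop}\label{classical}
The leading coefficient of $N_v$ at $s_0$ has irreducible image. We have
$\ord_{s_0}N_v\le0$, with equality if and only if this image is isomorphic to
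$\Lang_v$.
\end{prop}

For a representation $\omega$ of a linear group, let $T_\omega$ be the standard
operator from $\omega\rtimes\pi_{\temp}$ to the representation induced from the
opposite parabolic subgroup. We use two consequences of the Langlands
classification \cite[IV.4, XI.2]{BW}.

First, suppose that $\omega$ embeds in a product of essentially
square-integrable representations with positive exponents. Then $T_\omega$
converges, and is holomorphic under twisting. If $\omega$ is also irreducible,
the image of $T_\omega$ is the Langlands quotient whose datum consists of that
of $\omega$ together with $\pi_{\temp}$. This quotient determines $\omega$.

Second, the exponents of a constituent of a standard module of a linear group
are majorized by those of the module. In particular they are positive if the
latter are.

Thus $T_\tau$ has image $\pi_v$, and $T_{\tau\times\rho_s}$ is holomorphic at
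$s_0$. The product formula gives
\[
M_v(s)\circ(1\rtimes T_\tau)=T_{\tau\times\rho_s}\circ(J(s)\rtimes1).
\]
Indeed, both sides are the standard operator from
$\rho_s\times\tau\rtimes\pi_{\temp}$ to the representation induced from the
opposite parabolic subgroup. On the left, $1\rtimes T_\tau$ maps onto
$\rho_s\rtimes\pi_v$, so it changes neither the order nor the image. On the
right, the leading coefficient of $J(s)\rtimes1$ has image
$\sigma\rtimes\pi_{\temp}$, and $T_{\tau\times\rho_{s_0}}$ restricts there to
$T_\sigma$.

By Proposition \ref{gl}(i), $\sigma$ is irreducible, and its exponents are
positive. So $T_\sigma$ is nonzero and has irreducible image. It follows that
$M_v$ and $J$ have the same order, and that the leading coefficient of $M_v$
has the same image as $T_\sigma$. This image is $\Lang_v$ exactly when
$\sigma\simeq\sigma_0$.

Finally, by positivity of the exponents, every factor of $r_v(s)$ other than
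$L(\rho_v\times\tau^\vee,s)/L(\rho_v\times\tau^\vee,s+1)$ is finite and nonzero
at $s_0$. So $N_v$ and $N$ have the same order, and Proposition \ref{gl}(ii)
concludes.\fin

\subsection{Poles and residues of the Eisenstein series}

\begin{thm}\label{eis}
Let $\pi$ be cuspidal and let $s_0\ge\frac12$ be real. Put $F(s)=R(s)$ if
$s_0>\frac12$, and $F(s)=L(\rho,r_G,2s)R(s)$ if $s_0=\frac12$.

{\rm(i)} If $E(\rho\times\pi,s)$ has a pole at $s_0$, its residues form an
irreducible representation.

{\rm(ii)} The function $F$ has at most a simple pole at $s_0$. It has a pole if
and only if $E(\rho\times\pi,s)$ has a pole at $s_0$ whose residues form a
representation isomorphic to $\otimes'_v\Lang_v$.

{\rm(iii)} If {\rm(H)} holds with $s_1\le\frac12$, then $R$ is holomorphic at
$\frac12$.
\end{thm}

Let $M(s)$ be the global intertwining operator. Since $\rho\otimes\pi$ is
cuspidal, Langlands' theory \cite[IV.1, IV.3]{MW2} gives three facts: $M$ has at
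most a simple pole at $s_0$; it has one exactly when $E(\rho\times\pi,s)$ does;
and the residual representation is isomorphic to the image of the residue
of $M$.

Put $r=\prod_vr_v$. The function $L(\rho,r_G,s)$ is finite and nonzero at real
$s>1$ \cite{Gr}, so $r$ and $F$ have the same order at $s_0$. By the
Gindikin--Karpelevich formula,
\[
M(s)=r(s)\,\otimes_vN_v(s),
\]
where almost all $N_v(s)$ preserve the normalized spherical vector. Let $V$ be
a large finite set of places. On the vectors that are spherical outside $V$,
the order of $M$ is $\ord_{s_0}F+\sum_{v\in V}\ord_{s_0}N_v$, and this is at
least $-1$. By Proposition \ref{classical}, each $\ord_{s_0}N_v$ is at most $0$.
Hence almost all of them vanish, and
\begin{equation}\label{count}
-1\le\ord_{s_0}M=\ord_{s_0}F+\sum_v\ord_{s_0}N_v\le\ord_{s_0}F .
\end{equation}
The image of the leading coefficient of $M$ is the restricted tensor product of
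the local images, which are irreducible. This proves (i).

By (\ref{count}), $F$ has at most a simple pole. It has one exactly when
$\ord_{s_0}M=-1$ and every $\ord_{s_0}N_v$ is $0$. By Proposition
\ref{classical}, the second condition says that every local image is $\Lang_v$.
This proves (ii).

In (iii) we have $s_1=\frac12$, by Proposition \ref{arch}. By Theorem
\ref{compare}, a pole of $R$ at $\frac12$ is a pole of
\[
R^{\GL}(s)=\prod_{(\rho',b')}
\frac{L(\rho\times\rho',s-(b'-1)/2)}{L(\rho\times\rho',s+(b'+1)/2)} .
\]
The function $L(\rho\times\rho',s)$ is nonzero for real $s>1$. Its only real
poles are $0$ and $1$, and they occur only when $\rho\simeq\rho'$
(\cite{JS}, \cite[Appendice]{MW1}). So $\Speh(\rho,2)$ would be a factor of
$\pi^{\GL}$. At an archimedean place, the entries of the infinitesimal
character of $\rho_v\ab^{1/2}$ would then be entries of that of $\pi_v$. This
contradicts (H).\fin

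\end{document}
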